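\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{\bf\Large The Morrison--Scott conjecture on induced cycles of prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morrison and Scott determined the maximum number of induced cycles in a large $n$-vertex graph, and asked what happens when the length $k$ of the cycles is prescribed. They conjectured that, for $k$ linear in $n$, every extremal graph is a cyclic braid, that is, a blow-up of the $k$-cycle with arbitrary edges inside its parts. They also asked whether this remains true for all $k>\sqrt n$. We prove the conjecture and answer the question affirmatively. For large $n$ in this range we determine the exact maximum and all extremal graphs.

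The proof has two main ingredients. The first is a local stability theorem, which finds one short piece of a braid in every extremal graph. The second adapts the local modification method that Bodn\'ar et al.\ developed for the tetrahedron problem in the $\ell_2$-norm. We apply it to a window with a bounded number of parts, and then move this window around the graph.
\end{abstract}

\section{Introduction}

Given integers $n\ge k\ge5$ and a graph $G$, let $I(G)$ be the number of induced $k$-cycles in $G$, and let $I(n,k)$ be its maximum over all $n$-vertex graphs. A graph attaining this maximum is \emph{extremal}.

The study of $I(n,k)$ goes back to Pippenger and Golumbic~\cite{PG75}, who considered fixed $k$ and $n\to\infty$. They proved that $I(n,k)\le 2e(n/k)^k$ and conjectured that $I(n,k)\le n^k/(k^k-k)$. The case $k=5$ was settled by Balogh--Hu--Lidick\'y--Pfender~\cite{BHLP16}, and Lidick\'y--Mattes--Pfender~\cite{LMP23} found $I(n,5)$ for every $n$. For general $k$, the constant $2e$ was reduced by Hefetz--Tyomkyn~\cite{HT18}, and the best published bound is due to Kr\'al'--Norin--Volec.

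\begin{theorem}[{\cite[Theorem~1]{KNV19}}]\label{THM:KNV}
For $n\ge k\ge5$ we have $I(n,k)\le 2(n/k)^k$.
\end{theorem}

Morrison and Scott~\cite{MS17} determined, for large $n$, the maximum number of induced cycles of all lengths together. Their extremal graph is of the following kind. A \emph{cyclic braid of length $k$} is a graph whose vertex set is partitioned into nonempty \emph{clusters} $V_i$, $i\in\mathbb Z_k$, so that $N(u)\setminus V_i=V_{i-1}\cup V_{i+1}$ for all $u\in V_i$. It is \emph{balanced} if the cluster sizes differ by at most one. Taking one vertex from each cluster shows that
\[
I(n,k)\ge \Pi(n,k)\coloneqq\prod_{i=0}^{k-1}\Big\lfloor\frac{n+i}{k}\Big\rfloor .
\]
In the concluding section of~\cite{MS17}, they conjectured that if $c\in(0,1)$ is fixed, $k=\lceil cn\rceil$ and $n$ is large, then every extremal graph is a cyclic braid of length $k$. They further asked whether extremal graphs are cyclic braids whenever $k>\sqrt n$ and $n$ is large. Our main result settles both problems.

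\begin{theorem}\label{THM:main}
There is $k_0$ such that, whenever $k\ge k_0$ and $k\le n\le k^2$,
\[
I(n,k)=\Pi(n,k)+\max\{0,\,n-k^2+k\}.
\]
The extremal graphs are exactly the balanced cyclic braids of length $k$ in which every cluster of size $k$ induces a $k$-cycle.
\end{theorem}

Two features separate this range from that of fixed $k$. First, rounding matters at an exponential scale. For $n=3k/2$ the answer is $2^{k/2}$, while Theorem~\ref{THM:KNV}, and even the bound conjectured in~\cite{PG75}, give about $(3/2)^k$. Second, braids have close competitors with a different structure. For $n=5t$ and $k=3t$, the square of the $n$-cycle has $\frac52\binom{2t}{t}=\Theta(\Pi(n,k)/\sqrt k)$ induced $k$-cycles, although no two of its vertices are twins.

We follow the form of the stability method used by Bodn\'ar, Chen, Deng, Hou, Liu, Song, Yang and Zhang~\cite{B25}. They bound the number of misplaced edges at every vertex by solving an extremal problem for its link, colored by the parts of the construction. They then repair one pair at a time, and show that each repair increases the objective. (Single pairs are also repaired in~\cite{BHLP16}.) Their starting point is a global stability theorem, which is not available here, so we run the argument inside a bounded window.

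Section~\ref{SEC:corridor} shows that every extremal graph contains such a window (Theorem~\ref{THM:corridor}). In Section~\ref{SEC:proof} we repair the window (Lemma~\ref{LEM:repair}), move it (Lemma~\ref{LEM:move}), and deduce Theorem~\ref{THM:main}. Section~\ref{SEC:remarks} contains some remarks.

\section{Corridors in extremal graphs}\label{SEC:corridor}

From now on $k$ is large, $k\le n\le k^2$, and $G$ is an extremal graph on vertex set $V$. Logarithms are natural. Put $\Pi\coloneqq\Pi(n,k)$ and
\[
q\coloneqq\lfloor n/k\rfloor,\qquad w\coloneqq\log(1+1/q),\qquad \gamma\coloneqq qe^{-qw}.
\]
The \emph{volume} of a vertex set $X$ is $\mu(X)\coloneqq w|X|$, and $\mu(H)\coloneqq\mu(V(H))$ for a graph $H$. We have
\[
\Pi=\gamma^ke^{\mu(G)},\qquad \log2\le qw<1<(q+1)w\le2\log2,\qquad \tfrac13<\gamma w<\tfrac1e .
\]
In particular, $\mu(G)\le2k$.

Let $(V_i)_{|i|\le L+1}$ be pairwise disjoint vertex sets, called \emph{layers}. Those with $|i|\le L$ are \emph{inner}. A pair $uv$ with $u$ in an inner layer $V_i$ and $v\notin V_i$ is \emph{bad} if exactly one of the statements $uv\in E(G)$ and $v\in V_{i-1}\cup V_{i+1}$ holds. The layers form an \emph{$L$-corridor} if each has volume in $[1/2,2]$ and there are at most $e^{-L}w^{-2}$ bad pairs. A corridor is \emph{exact} if it has no bad pair.

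This section is devoted to the following result.

\begin{theorem}\label{THM:corridor}
For every $L$ there is $k_1$ such that $G$ contains an $L$-corridor whenever $k\ge k_1$.
\end{theorem}

Any sequence of counterexamples with $k\to\infty$ has a subsequence along which $q$ is constant or $q\to\infty$. After some common estimates, we treat these two cases separately.

\subsection{Counting induced paths}

We use the vertex-by-vertex count of~\cite{PG75}. Its probabilistic form appears in~\cite{KNV19}, and a related exploration is used in~\cite{MS17}.

Let $h(x)\coloneqq x-\log x$, and for a positive integer $f$ let $\phi(f)\coloneqq h(wf)-h(wq)$. Then $f=\gamma e^{wf-\phi(f)}$. By strict convexity, $\phi(f)\ge0$, with equality exactly for $f\in\{q,q+1\}$. If $\phi(f)<0.03$, then $0.6<wf<1.5$. If $q\to\infty$ and $\phi(f)\to0$, then $wf\to1$.

Given a graph $H$ and $A\subseteq V(H)$, the \emph{greedy process from $A$} starts with $F_1\coloneqq A$. At step $i$ it chooses $x_i\in F_i$ uniformly and sets
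\[
D_i\coloneqq F_1\cup\dots\cup F_i,\qquad F_{i+1}\coloneqq N_H(x_i)\setminus D_i .
\]
If some $F_i$ is empty, the process stops and all later sets $F_j$ are empty. The possible values of $P=(x_1,\dots,x_m)$ are the induced paths that meet $A$ exactly in their first vertex. Such a path has probability
\begin{equation}\label{equ:prob}
\prod_{i=1}^m\frac1{|F_i|}=\gamma^{-m}e^{\df(P)-\mu(H)},\quad\text{where}\quad \df(P)\coloneqq\mu(V(H)\setminus D_m)+\sum_{i=1}^m\phi(|F_i|)\ge0 .
\end{equation}
We call it an \emph{$(A,B)$-path} if it also meets $B$ exactly in its last vertex. No $(A,B)$-path extends another. Writing $|P|$ for the number of vertices, we therefore have
\begin{equation}\label{equ:kraft}
\sum_{(A,B)\text{-paths }P}\gamma^{-|P|}\le e^{\mu(H)} .
\end{equation}

When we count induced $k$-cycles through $j$ prescribed vertices, the \emph{mass} of a family of such cycles is its size divided by $\Pi w^j$.

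\begin{lemma}\label{LEM:basic}
The following hold, with absolute implied constants.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is a vertex of any graph $H$ and $d=\mu(N_H(v))$, then $\sum_C\gamma^{-|C|}\le14wd^2e^{\mu(H)-d}$, where $C$ runs over the induced cycles through $v$ of length at least four.
\item Let $S,X\subseteq V$ with $|S|\le4$. The induced $k$-cycles through $S$ that avoid $X\setminus S$ have mass $O(e^{-\mu(X)})$.
\item Every $v\in V$ lies in at least $I(G)/(q+2)$ induced $k$-cycles, and $\mu(N(v))\le8$.
\item If $q\ge2$, then a new vertex added to $G$ with any neighborhood lies in at most $I(G)/(q-1)$ induced $k$-cycles.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:basic}]
For (i), choose the two neighbors of $v$ on $C$ in at most $(d/w)^2/2$ ways. Then apply~\eqref{equ:kraft} in the graph obtained by deleting $v$ and its neighbors, and use $\gamma w>1/3$.

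Summing (i) over $v$ gives $I(H)\le8k^{-1}\mu(H)\gamma^ke^{\mu(H)}$. For (ii), apply this to the graph $H$ obtained from $G$ by deleting $X\setminus S$ and replacing each vertex of $S$ by $q$ copies. We have $\mu(H)\le\mu(G)-\mu(X)+4$, and each cycle in question gives $q^{|S|}$ cycles of $H$.

Part (iii) is Zykov symmetrization, as in~\cite{HT18}. Let $I(v)$ and $I(u,v)$ count the induced $k$-cycles through the indicated vertices. Replacing $v$ by a copy of $u$ shows that $I(v)\ge I(u)-I(u,v)$. Summing over $u\ne v$ gives $(n-1)I(v)\ge k(I(G)-I(v))$, which implies the first assertion. The cycles through $v$ thus have mass at least $1/(3\log2)>0.48$. By (i), their mass would be below $0.31$ if $\mu(N(v))>8$.

For (iv), suppose that the new vertex lies in $I'$ cycles. Deleting a random vertex shows that $(I(G)+I')(1-\frac{k}{n+1})\le I(G)$, and the bound follows.
\end{proof}

We often use the following consequence of (ii). Among the cycles through at most two prescribed vertices, those with a further vertex in a set $X$ have mass $O(\mu(X))$. Those with two further vertices forming a pair from a family $\mathcal B$ have mass $O(w^2|\mathcal B|)$.

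Let $c=(c_0,\dots,c_{k-1})$ be uniform among the $2kI(G)$ labeled induced $k$-cycles, with indices modulo $k$, and let $C$ be its vertex set. Then $(c_1,\dots,c_{k-2})$ is a possible run of the greedy process in $G-c_0$ from $N(c_0)$. Denote its sets by $F_i(c)$ and $D_i(c)$, with $D_i(c)=\emptyset$ for $i\le0$. The set $Z\coloneqq V\setminus D_{k-2}(c)$ contains all vertices with no neighbor in $C$. Writing $\mathbb H$ for entropy, put
\[
\kappa_i\coloneqq\E\log|F_i(c)|-\mathbb H(c_i\mid c_0,\dots,c_{i-1})\ge0 .
\]
This is the expected Kullback--Leibler divergence of the conditional law of $c_i$ from the greedy choice. By Pinsker's inequality, total variation distance is at most the square root of the divergence.

\begin{lemma}\label{LEM:entropy}
We have $\E\mu(Z)+\sum_{i=1}^{k-2}\big(\kappa_i+\E\phi(|F_i(c)|)\big)\le5$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:entropy}]
Call the left side $\theta$. Given $c_0$, there are at most $8/w$ choices for $c_{k-1}$. So the chain rule gives
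\[
\log(2k\Pi)\le\mathbb H(c)\le\log n+(k-2)\log\gamma+\mu(G)-\theta+\log(8/w).
\]
Hence $e^\theta\le4\mu(G)/(k\gamma^2w^2)\le72$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:corridor} for constant $q$}

Here implied constants may depend on $q$. The maximum degree of $G$ is at most $\Delta\coloneqq\lceil8/w\rceil$. By compactness, we may assume that $(G,C,c_0,c_1)$ converges locally in the sense of Benjamini--Schramm~\cite{BS01}. Thus there is a random connected graph $\bG$ of maximum degree at most $\Delta$, with a vertex subset $\bC$ and vertices $c_0,c_1$, such that the probability of every event determined by a ball of fixed radius around $c_0$ converges to its probability in $\bG$.

The set $\bC$ induces a disjoint union of two-way infinite paths, which we call \emph{strands}. One of them is $\sigma=\cdots c_{-1}c_0c_1\cdots$, and the others record distant parts of the cycle that come near $c_0$. The law is invariant under shifting and reversing the indices of $\sigma$, so almost sure statements apply at every $c_i$ and in both directions. Since $\E|Z|=O(1)$, almost surely $\bC$ is \emph{dominating}, meaning that every vertex has a neighbor in it.

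Let $H$ be the subgraph of $\bG$ induced by the vertices with no neighbor on a strand other than $\sigma$. We will show that $H$ is an infinite braid and that $H=\bG$. The first claim is what excludes the square of a cycle.

\begin{claim}\label{CL:length}
Almost surely, whenever $a<b$ and $\cdots c_{a-1}c_aPc_bc_{b+1}\cdots$ is an induced path in $H$, we have $|P|=b-a-1$. Consequently, $\operatorname{dist}_H(c_i,c_j)=|i-j|$ for all $i,j$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:length}]
Suppose that the first assertion fails. Then there is a constant $R$ such that $\Omega(\Pi)$ induced $k$-cycles of $G$ each have $\Omega(k)$ vertices $v$ with the following property: replacing one segment inside the ball of radius $R$ around $v$ gives an induced cycle of a different length. Partition $V$ into $O(1)$ classes so that distances within each class are at least $2R+3$. The preceding statement still holds when $v$ is restricted to a suitable class. Let $U$ be the union of the $R$-balls centered in that class.

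Call two induced cycles, of any lengths, equivalent if they have the same vertices outside $U$ in the same cyclic order. No edge joins two of the balls, and no vertex has neighbors in two of them. Hence the equivalence class of one of our $k$-cycles is a product of independent choices, one for each ball, and all its members have length $\Omega(k)$.

Choose a member $C'$ of this class with probability proportional to $\gamma^{-|C'|}$. Its length is a sum of independent integer variables, of which $\Omega(k)$ take two different values with probability $\Omega(1)$ each. The Kolmogorov--Rogozin inequality~\cite{Rog61} says that a sum of $s$ independent integer variables, each with all point probabilities at most $1-\delta$, has point probabilities $O((\delta s)^{-1/2})$. So $\PP(|C'|=k)=O(k^{-1/2})$. By Lemma~\ref{LEM:basic}(i), summed over all vertices, the total weight of the induced cycles of length $\Omega(k)$ is $O(e^{\mu(G)})$. Thus the number of our $k$-cycles is $O(\Pi/\sqrt k)$, a contradiction.

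Now suppose that a path $P_0$ in $H$ joins $c_i$ to $c_j$ in fewer than $|i-j|$ steps. For large $N$, a shortest path from $c_{-N}$ to $c_N$ within $P_0\cup\{c_{-N},\dots,c_N\}$ contradicts the first assertion.
\end{proof}

A \emph{trap at $c_0$} consists of a finite set $Y\subseteq\bC\setminus\sigma$ and a finite path $Q$ such that
\begin{enumerate}[label=(T\arabic*)]
\item $\cdots c_{-1}c_0Q$ is an induced path, and $Q$ has no neighbor on a strand that meets $Y$;
\item no dominating set $\bC'\supseteq Y\cup Q\cup\{c_i:i\le0\}$ induces a disjoint union of two-way infinite paths.
\end{enumerate}
To exclude traps we expose the cycle in a random order, an idea from Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad97}.

\begin{claim}\label{CL:trap}
Almost surely there is no trap.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:trap}]
Suppose otherwise. The requirements on $\bC'$ are given by constraints on finitely many vertices at a time, so by compactness (T2) is witnessed inside a finite ball. We therefore obtain $R$ and $\varepsilon>0$ such that, for every fixed $M\ge R$ and all large $k$, with probability at least $\varepsilon$ there are $Y\subseteq C$ and a path $Q$ in $G$, each with at most $R$ vertices, satisfying the following.
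\begin{enumerate}[label=(\alph*)]
\item The path $c_{-M}\cdots c_0Q$ is induced. No vertex of $Y$ is within $M$ steps along $C$ of $c_0$, or of a vertex of $C$ with a neighbor in $Q$.
\item Every induced $k$-cycle containing $Y\cup Q\cup\{c_{-R},\dots,c_0\}$ fails to dominate some vertex within distance $R$ of $c_0$.
\end{enumerate}

Let $M$ be large in terms of $R$ and $\varepsilon$, and let $s\coloneqq\lfloor k/(M+1)\rfloor$. For $0\le j<s$, take the \emph{block} of $M$ consecutive vertices of $c$ starting at $c_{j(M+1)}$. List the blocks in a uniformly random order, obtaining a sequence $\mathbf x$ of $sM$ vertices. At most $s\Delta^{k-sM}$ choices of $c$ and the order give the same $\mathbf x$. Hence $\mathbb H(\mathbf x)\ge\log(\Pi s!)-O(k/M)$.

A vertex that does not start a block is adjacent to its predecessor, and is neither equal nor adjacent to any vertex listed before that. The sets of candidates defined by this rule are pairwise disjoint. Let $\kappa$ be the sum, over these steps, of the expected divergences from a uniform choice of candidate. As in Lemma~\ref{LEM:entropy},
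\[
\mathbb H(\mathbf x)\le s\log n+s(M-1)\log\gamma+\mu(G)-\kappa .
\]
Since $n=O(k)$, we get $\kappa=O(k\log M/M)$.

Take a uniformly random index $i$. By rotation invariance, (a) and (b) hold at $c_i$ with probability at least $\varepsilon$. Choose $Y$ and $Q$ as functions of the rotated cycle. Except with probability $O(R/M)$, every vertex of $Y$ lies in a block, and $c_{i-R},\dots,c_{i+R}$ lie in a single block. By (a), with probability bounded below independently of $M$, the blocks meeting $Y$ precede this block, and all other blocks containing a neighbor of $Q$ follow it. In that case, uniform choices of candidates after $c_i$ would follow $Q$ with probability at least $\Delta^{-R}$.

Averaged over the position in $\mathbf x$, the next $R$ true steps differ from uniform choices by $O(\sqrt{R\log M/M})$ in total variation. For large $M$, it follows from (b) that a random vertex of $\mathbf x$ is within distance $R$ of $Z$ with probability bounded away from zero. This contradicts $\E|Z|=O(1)$.
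\end{proof}

Let $T_i$ be the set of vertices of $H$ whose first and last neighbors on $\sigma$ are $c_{i-1}$ and $c_{i+1}$.

\begin{claim}\label{CL:braid}
Almost surely, the sets $T_i$ partition $V(H)$, and $N_H(u)\setminus T_i=T_{i-1}\cup T_{i+1}$ for all $u\in T_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:braid}]
Let $v\in V(H)$ have first and last neighbors $c_a$ and $c_b$ on $\sigma$. By Claim~\ref{CL:length}, $b-a\le2$.

We show that $\cdots c_{a-1}c_av$ extends to a two-way infinite induced path $\cdots c_ay_1y_2\cdots$ in $H$, where $y_1=v$. If not, let $Q=y_1\cdots y_N$ be a maximal extension. For each neighbor $u\notin V(H)$ of $y_N$, put into $Y$ three consecutive vertices of another strand, the middle one adjacent to $u$. Every neighbor of $y_N$ off the path is then adjacent to a vertex that already has two neighbors in $Y\cup Q\cup\{c_i:i\le a\}$. So $y_N$ cannot have degree two in $\bC'$, and we have a trap at $c_a$, a contradiction.

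Take the first $y_i$ having a neighbor $c_j$ with $j\ge a+2$, and take the largest such $j$. Claim~\ref{CL:length} gives $i=j-a-1$, so $\operatorname{dist}_H(v,c_j)\le j-a-1$. By symmetry, $\operatorname{dist}_H(v,c_{j'})\le b-j'-1$ for some $j'\le b-2$. Since $\operatorname{dist}_H(c_{j'},c_j)=j-j'$, we get $b-a\ge2$. Thus the $T_i$ partition $V(H)$.

By Claim~\ref{CL:length}, no edge joins $T_i$ to $T_j$ when $|i-j|\ge2$. Finally, replacing $c_i$ by a uniformly random $u\in T_i$ preserves the law, because the corresponding local operation in $G$ preserves the uniform distribution. It also leaves $H$ unchanged. A vertex of $T_{i+1}$ not adjacent to $u$ would now have its neighbors on the strand among $c_{i+1},c_{i+2}$, which we have just excluded.
\end{proof}

\begin{claim}\label{CL:one}
Almost surely, $H=\bG$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:one}]
Let $\partial$ be the set of vertices outside $H$ with a neighbor in $H$, and suppose that $\partial\neq\emptyset$. Each $v\in\partial$ lies outside $\bC$, and the set $\Sigma(v)$ of strands other than $\sigma$ on which it has a neighbor is finite and nonempty. Let $\Sigma$ be minimal under inclusion among these sets, and put $\partial'\coloneqq\{v\in\partial:\Sigma(v)=\Sigma\}$. Fix a strand $\cdots z_{-1}z_0z_1\cdots$ in $\Sigma$. For $v\in\partial'$, let $\beta^-(v)$ and $\beta^+(v)$ be the least and greatest $j$ with $z_j\in N(v)$.

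An \emph{entry} is a pair $(a,v)$ such that $v\in\partial'$ has a neighbor in $T_a$ and none in $\{c_i:i<a\}$. Every $v\in\partial'$ occurs in an entry. The \emph{time} of $(a,v)$ is $a$ if $v$ is adjacent to $c_a$, and $a-1/2$ otherwise. Put $\ell\coloneqq\Delta+4$. The \emph{successors} of an entry with time $t$ are the entries with time in $(t,t+\ell+1]$.

Suppose that every entry has a successor with smaller $\beta^+$, and also one with larger $\beta^-$. Let $X_i$ be the largest distance along a strand between two of its vertices that lie in the ball of radius $\ell+6$ around $c_i$. Following the two chains of successors shows that $X_i\to\infty$. This has probability zero, since the $X_i$ are finite and identically distributed. After reversing the strand $(z_j)$ if necessary, we may therefore fix an entry $(a,v)$ all of whose successors have $\beta^+\ge b\coloneqq\beta^+(v)$.

Choose $u\in T_a\cap N(v)$, with $u=c_a$ if possible. Let $Q\coloneqq uvz_b\cdots z_{b+N}$ for a large $N$, and let $U\coloneqq T_{a+1}\cup\dots\cup T_{a+\ell}$. For each $v'\in\partial\setminus\partial'$ with a neighbor in $U$, put into $Y$ three consecutive vertices of a strand in $\Sigma(v')\setminus\Sigma$, the middle one adjacent to $v'$. Such a strand exists by the minimality of $\Sigma$. Then (T1) holds at $c_{a-1}$. To verify (T2), suppose that a set $\bC'$ as described there exists.

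We first check that no $v'\in\partial\setminus\{v\}$ with a neighbor in $U$ belongs to $\bC'$. If $v'\notin\partial'$, or if $v'$ is adjacent to $u$ or to some $c_i$ with $i<a$, then it would create a vertex of degree three. Otherwise $v'$ occurs in a successor of $(a,v)$. Indeed, if $v'$ is adjacent to $c_a$, then $u\ne c_a$ and $(a,v')$ is a successor. If not, take $(i,v')$ for the least $i>a$ such that $v'$ has a neighbor in $T_i$. Hence $\beta^+(v')\ge b$. Since $N$ is large, $v'$ is adjacent to an internal vertex of $Q$, and again $v'\notin\bC'$.

The two neighbors of $v$ in $\bC'$ lie outside $U$. So for $a<i\le a+\ell$, the vertices of $\bC'\cap T_i$ have all their $\bC'$-neighbors in $T_{i-1}\cup T_i\cup T_{i+1}$, and have the same ones outside $T_i$. In a union of infinite paths this forces $|\bC'\cap T_i|\le1$. Moreover, $\bC'$ misses $T_{a+1}$, because $u$ already has two neighbors. By induction, $\bC'$ misses $T_{a+1},\dots,T_{a+\ell-1}$. The $\Delta+1$ vertices $c_{a+2},\dots,c_{a+\ell-2}$ can then be dominated only by $v$, which is impossible. We have found a trap, contradicting Claim~\ref{CL:trap}.
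\end{proof}

Return to $G$ and take a uniformly random index $t$. By Claims~\ref{CL:braid} and~\ref{CL:one}, with probability $1-o(1)$ the ball of radius $L+5$ around $c_t$ is a piece of a braid, which $C$ traverses once. In this case the sets $F_{t+i}(c)$ with $|i|\le L+1$ are consecutive clusters. By Lemma~\ref{LEM:entropy}, with probability $1-o(1)$ they all have size $q$ or $q+1$. They form an exact $L$-corridor. \qed

\subsection{Proof of Theorem~\ref{THM:corridor} for $q\to\infty$}

Now $\mu(G)=(1+o(1))k$. All limits superior are taken along our sequence of graphs, with the other parameters fixed. Write $e(X,X')\coloneqq w\sum_{u\in X}\mu(N(u)\cap X')$.

\begin{claim}\label{CL:local}
Let $\lambda(M)\coloneqq\limsup\frac1k\sum_{j=1}^{k-2}\E\mu\big(N(c_j)\cap D_{j-M}(c)\big)$. Then $\lambda(M)\to0$ as $M\to\infty$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:local}]
For $2\le r\le k-3$, put
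\[
g_r\coloneqq\E\mu\Big(N(c_r)\setminus\bigcup_{0\le i<r}N(c_i)\Big)=\E\mu(F_{r+1}(c)).
\]
By rotation invariance, $g_r$ is nonincreasing. If $g_r\ge1$, then Jensen's inequality and Lemma~\ref{LEM:entropy} give $(r-1)(h(g_r)-h(qw))\le5$. So $g_r\le1+O(r^{-1/2})$ for fixed $r$ and large $q$.

Let $S_v\coloneqq\{i:c_i\in N(v)\}$. Let $s(v)$ count the $i\in S_v$ with $i-1,\dots,i-r\notin S_v$, modulo $k$. Then $w\sum_v\E s(v)=kg_r$. The vertices with $|S_v|>r$ have volume at most $8k/r$, and every other vertex outside $Z$ has $s(v)\ge1$. Hence, apart from a set of expected volume $O(kr^{-1/2})$, all vertices satisfy $|S_v|\le r$ and $s(v)=1$. For these, $S_v$ lies in a cyclic interval of length $r^2$.

View $S_v$ as a subset of $\{0,\dots,k-1\}$, and call $v$ \emph{wide} if $\max S_v-\min S_v>r^2$. The wide vertices have expected volume $O(kr^{-1/2}+r^2)$. Also $\E|S_v|^2=O(1)$, by Lemma~\ref{LEM:basic}(ii) and (iii). For $M\ge r^2$, the sum in the claim is at most $w\E\sum_{v\text{ wide}}|S_v|$. By Cauchy--Schwarz, $\lambda(M)=O(r^{-1/4})$.
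\end{proof}

Choose $t\in\{1,\dots,\lfloor k/2\rfloor\}$ uniformly, and call $(t,c_0,\dots,c_t)$ the \emph{past}. Given the past, let $x$ and $y$ be independent runs of the greedy process in $H\coloneqq G-(\{c_0\}\cup D_t(c))$ from $F_{t+1}(c)$. By Lemma~\ref{LEM:entropy}, for fixed $N$ the laws of $(x_1,\dots,x_N)$ and $(c_{t+1},\dots,c_{t+N})$, each taken jointly with the past, differ by $o(1)$ in total variation. The same lemma then shows that $\mu(F_i(x))\to1$ in probability for every fixed $i$.

\begin{claim}\label{CL:cover}
Let $\eta(r,N)\coloneqq\limsup\E\mu(D_r(y)\setminus D_N(x))$. For every $r$, we have $\eta(r,N)\to0$ as $N\to\infty$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:cover}]
We first show that, for $N\ge M$,
\begin{equation}\label{equ:edges}
\limsup\E\, e\big(D_M(x),V(H)\setminus D_N(x)\big)\le16M\lambda(N-M).
\end{equation}
Replace $x$ by the true continuation of $c$. An edge is then counted for at most $M$ values of $t$, and only if it meets $Z$ or joins some $F_j(c)$ to $D\coloneqq D_{j-N+M}(c)$. We have $\E e(Z,V)\le40$. Comparing $c_j$ with a uniform vertex of $F_j(c)$ gives
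\[
\E e(F_j(c),D)\le8\E\mu(N(c_j)\cap D)+64\sqrt{\kappa_j}.
\]
Since $\sum_j\sqrt{\kappa_j}=O(\sqrt k)$, we obtain~\eqref{equ:edges}.

Now $\eta(1,N)=0$ and $F_{r+1}(y)\subseteq N_H(y_r)$. With probability $1-o(1)$, the vertex $y_r$ is chosen from a set of volume at least $1/2$. Distinguishing whether $y_r\in D_M(x)$, we get
\[
\eta(r+1,N)\le\eta(r,N)+16\eta(r,M)+32M\lambda(N-M).
\]
The claim follows by induction on $r$, letting first $N$ and then $M$ tend to infinity.
\end{proof}

\begin{claim}\label{CL:overtake}
For fixed $i<j$, we have $\PP(y_j\in D_i(x))\to0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:overtake}]
Suppose that this probability is at least $2\varepsilon$ along a subsequence. Choose $M\ge j$ with $2\eta(i,M)<\varepsilon$, then $M'\gg M$, and then $N\gg M'$. Call a finite run \emph{regular} if each of its vertices is chosen from a set whose volume is within $1/(10N)$ of $1$.

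The probability that one of $y_{M+1},\dots,y_N$ lies in $D_i(x)$ is at most $2\eta(i,M)+o(1)$. Consider the last visit of $y_1,\dots,y_N$ to $D_i(x)$. We find $a<b\le M$ such that the following event $\mathcal E$ has probability at least $\varepsilon/M^2$: the first $N$ steps of both runs are regular, $y_b\in F_a(x)$, and $y_{b+1},\dots,y_N\notin D_a(x)$. On $\mathcal E$, the sequence
\[
z\coloneqq(x_1,\dots,x_{a-1},y_b,\dots,y_N)
\]
is a possible run, of length $N'\coloneqq N-(b-a)$.

Given the past, the probability that $\mathcal E$ holds and $z$ equals a specified sequence is at most $(w/(1-\frac1{10N}))^{N'}$. This is at most $2\cdot8^N$ times the greedy probability of that sequence, and at most twice that probability if the sequence is regular. The first comparison shows that $\PP(\mathcal E,\ z\text{ is not regular})=o(1)$. The second then gives
\begin{equation}\label{equ:compare}
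\PP(\mathcal E,\ z\in\mathcal A)\le2\PP((x_1,\dots,x_{N'})\in\mathcal A)+o(1)
\end{equation}
for every family $\mathcal A$ determined by the past.

If $\mathcal E$ holds and $z$ is regular, then $\mu(D_N(y))-\mu(D_{N'}(z))\ge0.8$. Since $D_N(y)\subseteq D_b(y)\cup D_{N'}(z)$, it follows that $\mu(D_M(y)\setminus D_{N-M}(z))\ge0.8$. Let $W$ be the set of vertices that, given the past, lie in $D_{M'}(x)$ with probability at least $1/2$. By conditional independence,
\begin{align*}
\E\mu(D_M(y)\setminus W)&\le2\eta(M,M')+o(1),\\
\E\mu(W\setminus D_{N-M}(x))&\le2\eta(M',N-M)+o(1).
\end{align*}
Markov's inequality and~\eqref{equ:compare} now give $\PP(\mathcal E)\le5\eta(M,M')+10\eta(M',N-M)+o(1)$. This is less than $\varepsilon/M^2$ by the choice of $M'$ and $N$, a contradiction.
\end{proof}

By Claim~\ref{CL:overtake} and symmetry, $\E\mu(F_j(y)\cap F_i(x))\to0$ for all $i\ne j$. Together with Claim~\ref{CL:cover}, this gives $\E\mu(F_j(y)\triangle F_j(x))\to0$. Put $U_j\coloneqq F_j(x)$. Since $y_j$ is uniform in $F_j(y)$ and $F_{j+1}(y)=N_H(y_j)\setminus D_j(y)$, we obtain
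\begin{equation}\label{equ:forward}
\E\, w\sum_{u\in U_j}\mu\Big(\Big(N_H(u)\setminus\bigcup_{i\le j}U_i\Big)\triangle U_{j+1}\Big)\to0\qquad\text{for every fixed }j.
\end{equation}

Consider the layers $(U_{J+i})_{|i|\le L+1}$ for a large fixed $J$. Their volumes tend to $1$ in probability. Every bad pair inside $H$ is counted in~\eqref{equ:forward}, at an endpoint of least index. Every other bad pair is an edge leaving $H$, and
\[
\E e(U_j,V\setminus V(H))\le8\E\mu(N(x_j)\setminus V(H))\le16\lambda(j)+o(1).
\]
By Claim~\ref{CL:local}, we can choose $J$ so that the expected number of bad pairs is eventually below $\frac12e^{-L}w^{-2}$. Some outcome is then an $L$-corridor. \qed

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:proof}

\subsection{Preliminaries}

Given an $L$-corridor $(V_i)$ with $k\ge10L$, put
\[
H\coloneqq G-\bigcup_{|i|\le L}V_i,\qquad A\coloneqq V_{L+1},\qquad B\coloneqq V_{-L-1},\qquad m\coloneqq k-2L-1.
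\]
A vertex set is \emph{clean} if it contains no bad pair. The \emph{bad degree} of a vertex is the volume of the set of vertices forming a bad pair with it.

A \emph{module} is a vertex set whose members all have the same neighbors outside it. Paths and cycles on at least five vertices have no proper module with two or more vertices. In such a cycle, changing a single pair does not create one either. Indeed, a proper subset $X$ with $|X|\in\{2,3\}$ has two outside vertices that are adjacent to some but not all of $X$. If $|X|\ge4$, at least one change is needed for each edge leaving $X$.

\begin{fact}\label{FACT:clean}
Let $P$ be a clean induced path or cycle on at least five vertices, not contained in one inner layer.
\begin{enumerate}[label=(\roman*)]
\item $P$ has at most one vertex in each inner layer.
\item If $P$ is a cycle meeting some $V_i$ with $|i|<L$, then it meets every inner layer, and $P\cap H$ is an $(A,B)$-path.
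\item Suppose that $P$ is a path that meets $V_a$ and $V_b$ but no layer between them, where $|a|,|b|<L$ and $b-a\ge2$. Then its ends lie in $V_a$ and $V_b$, it meets all inner layers outside this gap, and $P\cap H$ is an $(A,B)$-path.
\end{enumerate}
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:clean}]
Part (i) holds because each inner layer meets $P$ in a module of $P$. So a vertex of $P\cap V_i$ with $|i|<L$ has degree two exactly when $P$ meets both adjacent layers. Following $P$ from layer to layer gives (ii) and (iii).
\end{proof}

Let $p_\ell$ be the number of $\ell$-vertex $(A,B)$-paths in $H$, divided by $\gamma^\ell e^{\mu(H)}$. By~\eqref{equ:kraft}, $\sum_\ell p_\ell\le1$.

\begin{lemma}\label{LEM:tight}
As $L\to\infty$, the following hold uniformly over all $L$-corridors:
\[
I(G)=(1+o(1))\Pi,\qquad \sum_{\ell\ne m}p_\ell=o(1),\qquad \sum_{|i|\le L}\phi(|V_i|)=o(1).
\]
Moreover, with probability $1-o(1)$, the first $m$ steps of the greedy process in $H$ from $A$ form an $(A,B)$-path $P$ with $\df(P)=o(1)$.
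\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:tight}]
By Lemma~\ref{LEM:basic}(ii), the cycles that are not clean, or that miss $L-1$ consecutive inner layers, have mass $o(1)$. Fact~\ref{FACT:clean}(ii) applies to all other cycles, so
\[
1\le I(G)/\Pi\le p_m\exp\Big(-\sum_{|i|\le L}\phi(|V_i|)\Big)+o(1).
\]
This gives the displayed assertions and $p_m=1-o(1)$. By~\eqref{equ:prob}, $p_m$ is the expectation of $e^{-\df(P)}$ on the event that $P$ is an $(A,B)$-path. This gives the last assertion.
\end{proof}

\subsection{Two key lemmas}

The first lemma is our local version of the modification method of~\cite{B25}.

\begin{lemma}\label{LEM:repair}
For every $K$ there is $L\ge K$ with the following property. If $k\ge10L$ and $(V_i)$ is an $L$-corridor in $G$, then $G$ has an exact $K$-corridor $(W_i)$ with $W_i\cap V_i\ne\emptyset$ for all $|i|\le K+1$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:repair}]
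We may assume that $K$ exceeds a large absolute constant. Suppose that there are counterexamples with $L\to\infty$. If $q$ is bounded, then eventually $e^{-L}w^{-2}<1$ and the corridor is already exact. So we may assume that $q\to\infty$. Then $\gamma w\to1/e$. By Lemmas~\ref{LEM:basic} and~\ref{LEM:tight}, inner layers have volume $1+o(1)$, the cycles through any vertex have mass at least $1-o(1)$, and those through any new vertex have mass at most $1+o(1)$. All estimates below are uniform over the vertices.

Put $J\coloneqq2K+3$. For $|j|\le J-1$, say that $v$ has \emph{type $j$} if
\[
\mu\big((N(v)\setminus V_j)\triangle(V_{j-1}\cup V_{j+1})\big)\le\xi,
\]
where $\xi\to0$ sufficiently slowly. A vertex has at most one type.

\begin{claim}\label{CL:type}
Every vertex $v$ either has a type, or satisfies $\mu(N(v)\cap V_i)=o(1)$ for all $|i|\le J-2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:type}]
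Let $S\subseteq\{-L,\dots,L\}$ contain each $i$ independently with probability $\alpha_i\coloneqq|N(v)\cap V_i|/|V_i|$. Consider the pairwise disjoint events
\[
\mathcal E_*\coloneqq\{S\cap[-J,J]=\emptyset\},\qquad \mathcal E_j\coloneqq\big\{S\setminus\{j\}=\{j-1,j+1\}\big\}\quad(|j|\le J+1).
\]
Put $\beta\coloneqq\mu(N(v)\cap V(H))$. We will show that, for some positive $\delta=o(1)$,
\begin{equation}\label{equ:link}
1-\delta\le\PP(\mathcal E_*)+e^{-\beta}\sum_{|j|\le J+1}\PP(\mathcal E_j).
\end{equation}

Consider the link of $v$, that is, the paths $P$ obtained by deleting $v$ from the induced $k$-cycles through it. Discard $P$ if it is not clean, if it misses $\lfloor L/2\rfloor$ consecutive inner layers, or if the bad degrees of its vertices sum to more than $e^{-L/2}$. By Lemma~\ref{LEM:basic}(ii) and Markov's inequality, we have discarded mass $o(1)$.

First consider the remaining paths that meet every $V_i$ with $|i|\le J$. Let $\mathcal Y$ be the family of sets obtained from them by deleting their vertices in these layers. The deleted vertices are not ends of $P$, so they are not adjacent to $v$. Hence there are at most $|\mathcal Y|\,\PP(\mathcal E_*)\prod_{|i|\le J}|V_i|$ such paths. Each member of $\mathcal Y$ forms a clean set with all but an $o(1)$ fraction of the transversals of these layers. So a new vertex with neighborhood $N(v)\setminus\bigcup_{|i|\le J}V_i$ would lie in at least $(1-o(1))|\mathcal Y|\prod_{|i|\le J}|V_i|$ cycles. The paths under consideration therefore have mass at most $\PP(\mathcal E_*)+o(1)$.

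Every other remaining path misses some $V_j$ with $|j|\le J+1$, and Fact~\ref{FACT:clean}(iii) applies to it. If its gap consists of $g$ layers, then $P\cap H$ has $m+g-1$ vertices. A given gap thus accounts for mass at most $3e^{-g/2}p_{m+g-1}$. By Lemma~\ref{LEM:tight}, the gaps with $g\ge2$ contribute $o(1)$ in total. If the gap is $V_j$ alone, apply~\eqref{equ:kraft} in $H-N(v)$ and use that $v$ is adjacent exactly to the ends of $P$. This bounds the mass by
\[
\frac{e^{-\mu(V_j)}}{\gamma w}\,e^{-\beta}\,\PP(\mathcal E_j)=(1+o(1))e^{-\beta}\,\PP(\mathcal E_j),
\]
and proves~\eqref{equ:link}.

Suppose that $\PP(\mathcal E_j)\ge\sqrt\delta$ for some $|j|\le J-1$. Then~\eqref{equ:link} gives $\beta=o(1)$. For $i\ne j$, let $t_i$ be the probability that coordinate $i$ violates $\mathcal E_j$. The event that exactly one coordinate does so has probability at least $\PP(\mathcal E_j)\sum_it_i$, and it is disjoint from all events in~\eqref{equ:link}. So $\sum_it_i\le\sqrt\delta$, and $v$ has type $j$.

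If there is no such $j$, then $\alpha_i\le\delta+3\sqrt\delta$ for $|i|\le J-2$, because among our events only $\mathcal E_{i-1},\mathcal E_i,\mathcal E_{i+1}$ allow $i\in S$.
\end{proof}

For $|j|\le2K+1$, let $W_j$ be the set of vertices of type $j$. By Claim~\ref{CL:type}, a vertex of bad degree below $1/10$ lies in $W_j$ if and only if it lies in $V_j$. Hence $\mu(W_j\triangle V_j)=o(1)$. From now on, bad pairs, $H$, $m$ and $p_\ell$ refer to the layers $(W_j)$. By Claim~\ref{CL:type}, \emph{every} vertex now has bad degree $o(1)$. In particular, these layers form a $2K$-corridor.

\begin{claim}\label{CL:flip}
Let $uv$ be a bad pair with $u\in W_j$ and $|j|\le K$. Let $G^*$ be obtained from $G$ by changing the adjacency of $uv$. Then $I(G^*)>I(G)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:flip}]
We first bound the mass of the cycles $C$ through $u$ and $v$ in $G$. Those with a second bad pair have mass $o(1)$. Those missing $K-1$ consecutive inner layers have mass $O(Ke^{-K/2})$.

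Let $C$ be any other such cycle. It meets each inner layer in a proper module of $G^*[C]$, and hence in at most one vertex. If $uv$ were a non-edge of $G$, then $v$ and the two neighbors of $u$ on $C$ would all lie in $W_{j-1}\cup W_{j+1}$, which is impossible. So $uv$ is an edge, and $G^*[C]$ is a clean path with ends $u$ and $v$. It misses $W_{j-1}$ or $W_{j+1}$. By Fact~\ref{FACT:clean}(iii), applied in $G^*$, the vertices $u$ and $v$ lie on the two sides of a gap of $g\ge1$ layers, and $C\cap H$ is an $(A,B)$-path on $m+g$ vertices. These cycles have mass at most $9p_{m+g}$. Since $K$ is large, Lemma~\ref{LEM:tight} shows that the total mass lost is below $1/10$.

Next consider the cycles through $v$ in $G$ that are clean, meet every inner layer, and contain no vertex other than $v$ that forms a bad pair with $u$. By Lemma~\ref{LEM:basic} and Fact~\ref{FACT:clean}(ii), they have mass at least $0.9$. Replacing their vertex in $W_j$ by $u$ gives an induced $k$-cycle of $G^*$, and each cycle arises in this way at most $|W_j|$ times. So the cycles through $u$ and $v$ in $G^*$ have mass at least $0.9/\mu(W_j)>1/10$.
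\end{proof}

As $G$ is extremal, no such bad pair exists. Thus $(W_i)_{|i|\le K+1}$ is the required exact corridor, a contradiction.
\end{proof}

The second lemma extends an exact corridor, approximately, beyond one of its ends.

\begin{lemma}\label{LEM:move}
For every $L$ there is $K\ge L$ with the following property. If $k\ge10K$ and $(V_i)$ is an exact $K$-corridor in $G$, then $G$ has an $L$-corridor $(V_i')$ with $V_i'=V_{i-K-1}$ for $0\le i\le L+1$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:move}]
Suppose that there are counterexamples with $K\to\infty$. Define $H,A,B,m$ from the exact corridor, and run the greedy process in $H$ from $A$. Write $X\approx X'$ if $\mu(X\triangle X')\to0$ in probability. Every $F_i$ has volume at most $8$. So, for a set $X$ independent of the process, we have $\E\mu(F_j\setminus X)\le8\PP(x_j\notin X)$. Decomposing according to the first visit to $X$, we also have
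\[
\E\big[\mu(X\cap D_j)\,\mathbf 1_{\{x_1,\dots,x_j\notin X\}}\big]\le8\,\PP(x_i\in X\text{ for some }i\le j).
\]
Consequently,
\begin{equation}\label{equ:hit}
\text{if the first visit to $X$ is at step $j$ with probability $1-o(1)$, then }F_j\approx X\cap D_j .
\end{equation}

By Lemma~\ref{LEM:tight}, $D_m\approx V(H)$, and with probability $1-o(1)$ all of $F_1,\dots,F_m$ have volume in $[0.6,1.5]$. By~\eqref{equ:hit}, $F_m\approx U_0\coloneqq B$.

Suppose that, for some $t\le L$, we have found disjoint deterministic sets $U_0,\dots,U_t$ with $F_{m-s}\approx U_s$ for $s\le t$. Then $D_{m-t-1}\approx V(H)\setminus\bigcup_{s\le t}U_s$. Choose $u\in U_t$ uniformly and independently of the process. With probability $1-o(1)$ we have $u\in F_{m-t}$, so the first visit to $N(u)$ is at step $m-t-1$. By~\eqref{equ:hit},
\[
F_{m-t-1}\approx N_H(u)\setminus\bigcup_{s\le t}U_s .
\]
The two sides are independent. Fixing a suitable value of $u$ on the right therefore gives a deterministic set $U_{t+1}$ such that both sides are $\approx U_{t+1}$. This continues the induction, and shows that~\eqref{equ:forward} holds for these sets with $j=t$.

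Put $V'_{-t}\coloneqq U_t$ for $0\le t\le L+1$. These layers eventually have volume in $[1/2,2]$. By~\eqref{equ:forward}, there are $o(w^{-2})$ bad pairs inside $H$. Since $(V_i)$ is exact, all other bad pairs join $V_K$ to some $A\cap U_t$. Finally, $A\cap U_t\approx F_1\cap F_{m-t}=\emptyset$. So $(V_i')$ is eventually an $L$-corridor, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $L$ be given by Lemma~\ref{LEM:repair} for exact $4$-corridors, and let $K$ be given by Lemma~\ref{LEM:move} for this $L$. The proof of that lemma allows us to take $K$ as large as we wish. Let $k$ be sufficiently large. By Theorem~\ref{THM:corridor} and Lemma~\ref{LEM:repair}, $G$ has an exact $K$-corridor.

\begin{claim}\label{CL:shift}
For every exact $K$-corridor $(V_{-K-1},\dots,V_{K+1})$, there is a set $V_{-K-2}$ such that $(V_{-K-2},\dots,V_K)$ is an exact $K$-corridor.
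\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:shift}]
Apply Lemma~\ref{LEM:move} to obtain $(V_i')$. Then apply Lemma~\ref{LEM:repair} to obtain an exact $4$-corridor $(W_i)$, together with vertices $u_i\in W_i\cap V_i'$ for $1\le i\le4$. In neither corridor does a bad pair meet the layers with indices $1,\dots,4$. So $W_i=N(u_{i-1})\cap N(u_{i+1})=V_i'$ for $i=2,3$. The neighborhoods of $u_2$ and $u_1$ then show that $W_1=V_1'=V_{-K}$ and $W_0=V_0'=V_{-K-1}$.

Put $V_{-K-2}\coloneqq W_{-1}$. This set is disjoint from $W_0$ and $W_1$. It is also disjoint from $V_{-K+1},\dots,V_K$, because these layers have no neighbors in $W_0$.
\end{proof}

\begin{claim}\label{CL:global}
$G$ is a cyclic braid of length $k$ whose clusters have volume at most $2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:global}]
Iterating Claim~\ref{CL:shift} gives sets $V_i$ for all $i\le K+1$, such that $N(u)\setminus V_i=V_{i-1}\cup V_{i+1}$ whenever $u\in V_i$ and $i\le K$. By Lemma~\ref{LEM:tight}, some induced $k$-cycle $C$ meets every $V_i$ with $|i|\le K$. Its vertices in $V_0$ and $V_3$ have no common neighbor, so $C$ is not contained in any $V_i$. As $V_i$ is a module, $C$ meets it at most once.

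Following the cycle, we see that it has exactly one vertex $c_i$ in each $V_i$ with $i\le K$. Thus $c_{i-k}=c_i$, and the sets $V_i=N(c_{i-1})\cap N(c_{i+1})$ are periodic with period $k$. For $v\in V_i$, the set $N(v)\cap C$ determines $i$ modulo $k$. So any $k$ consecutive sets are disjoint, and they form a cyclic braid which is a component of $G$.

This component has volume at least $k/2$. By Lemma~\ref{LEM:basic}(ii), the cycles through a vertex outside it would have mass $O(e^{-k/2})$, contradicting Lemma~\ref{LEM:basic}(iii).
\end{proof}

An induced $k$-cycle in a cyclic braid of length $k$ either meets every cluster once or lies in a single cluster. Hence
\[
I(G)=\prod_{i\in\mathbb Z_k}|V_i|+\sum_{i\in\mathbb Z_k}I(G[V_i]).
\]
Suppose that the braid is not balanced. Moving vertices one at a time from a largest cluster to a smallest one increases the product, and the last move gains at least $q^{k-2}$. So the product is at most $\Pi-q^{k-2}$. Each cluster has at most $3q$ vertices. The sum is therefore zero if $3q<k$, and otherwise it is at most $k2^{3q}\le k8^k<q^{k-2}$. In both cases $I(G)<\Pi$, a contradiction.

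So $G$ is balanced, and its clusters have at most $k$ vertices. Exactly $\max\{0,n-k^2+k\}$ of them have $k$ vertices. Each of these contributes one further cycle if it induces a $k$-cycle, and none otherwise. This gives both the value of $I(n,k)$ and the list of extremal graphs.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

Our arguments pass to limits and give no explicit value of $k_0$. The description of the extremal graphs fails for $k=5$, since the M\"obius ladder on eight vertices is extremal~\cite{LMP23}. It would be interesting to know whether Theorem~\ref{THM:main} holds with $k_0=6$.

The hypothesis $n\le k^2$, which is the range considered by Morrison and Scott, entered only after Claim~\ref{CL:global}, where it limits the number of cycles inside the clusters.

The square of a cycle shows that having $\Omega(\Pi(n,k)/\sqrt k)$ induced $k$-cycles does not force a graph to resemble a braid. We do not know whether this order of magnitude is the threshold. For $k$ linear in $n$, must a graph with $\omega(\Pi(n,k)/\sqrt k)$ induced $k$-cycles become a disjoint union of pieces of braids after deleting $o(n)$ vertices?

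\end{document}
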